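\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\W}{\mathcal W}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of B\'ona's strict inequalities]
{A short proof of B\'ona's strict inequalities for Stanley--Wilf limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $L(q)$ for the Stanley--Wilf limit of $q$. B\'ona recently showed
that $L(1\oplus q)>(1+\sqrt{L(q)})^2$ when $q$ is skew indecomposable
and does not begin with $1$, and he gave an explicit lower bound
witnessing the gap. We prove both statements with one injection and the
quadratic equation for the Narayana generating function, without
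staircases or asymptotic estimates. The argument shows that
$L=L(1\oplus q)$ satisfies $\sqrt{L(q)/L}+1/\sqrt{L-1}\le1$, which is
slightly stronger than B\'ona's explicit bound. For example,
$L(14325)>16.258$.
\end{abstract}

\maketitle

\section{Introduction}

We say that a permutation \emph{avoids} the pattern $q$ when none of its
subsequences is order isomorphic to $q$. The $q$-avoiding permutations of
length $n$ form the set $\Av_n(q)$, whose size is denoted by $a_n(q)$.
By results of Arratia \cite{Arratia} and of Marcus and Tardos \cite{MT},
the \emph{Stanley--Wilf limit}
\[
 L(q)=\lim_{n\to\infty}a_n(q)^{1/n}
\]
exists and is finite.

The direct sum $\alpha\oplus\beta$ and the skew sum $\alpha\ominus\beta$
both consist of a copy of $\alpha$ followed by a copy of $\beta$. The copy
of $\beta$ lies above that of $\alpha$ in the direct sum, and below it in
the skew sum. A pattern is \emph{skew indecomposable} if it is not the
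skew sum of two nonempty permutations. For such a pattern $q$, any skew
sum of $q$-avoiders is again a $q$-avoider.

B\'ona \cite[Theorem~5.5]{Bona05} proved in 2005 that skew indecomposable
patterns satisfy
\begin{equation}\label{eq:old}
 L(1\oplus q)\ge\left(1+\sqrt{L(q)}\right)^2,
\end{equation}
and Albert, Pantone, and Vatter \cite{APV} later reproved this with
staircase grid classes. In \cite{Bona26}, B\'ona showed that
\eqref{eq:old} is strict if $q$ does not begin with $1$. His proof counts
gridded permutations in a staircase, inflates some of their entries,
bounds the number of griddings, and uses Stirling's formula as first the
cells and then the staircase grow. We give a shorter proof, which leads
to the following inequality.

\begin{theorem}\label{thm:main}
Let $q$ be a skew indecomposable pattern that does not begin with $1$,
and put $L=L(1\oplus q)$. Then $L>1$ and
\begin{equation}\label{eq:main}
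 \sqrt{\frac{L(q)}{L}}+\frac1{\sqrt{L-1}}\le1.
\end{equation}
\end{theorem}

With $\sqrt L$ in place of $\sqrt{L-1}$, this would be exactly
\eqref{eq:old}, so the strictness of \eqref{eq:old} is immediate. The
quantitative results \cite[Theorems~1.1 and~5.2]{Bona26} follow as well.
To state them, let $\delta_d$ be the decreasing permutation of length
$d$, and for real $s\ge1$ let $\gamma_s$ be the root in $(1,\infty)$ of
\[
 x^s(x-1)=(s+1)^{2(s+1)}.
\]

\begin{corollary}\label{cor:gamma}
If $q$ is as in Theorem~\ref{thm:main} and $1\le s\le\sqrt{L(q)}$, then
\[
 L(1\oplus q)>\gamma_s>(s+1)^2.
\]
In particular, $L(1\oplus\delta_d\oplus1)>\gamma_d>(d+1)^2$ for every
integer $d\ge2$.
\end{corollary}

Theorem~\ref{thm:main} relies on no earlier result except the existence
of the limits. For the last assertion of the corollary we also need, as
\cite{Bona26} does, the value
\begin{equation}\label{eq:known}
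 L(\delta_d\oplus1)=L(12\cdots(d+1))=d^2.
\end{equation}
Here the first equality holds because Backelin, West, and Xin \cite{BWX}
proved that $a_n(\delta_d\oplus\tau)=a_n((12\cdots d)\oplus\tau)$ for all
$n$ and $\tau$. The second is due to Regev \cite{Regev}.

Two ingredients of our construction are B\'ona's. Padding a $123$-avoider
and rearranging it in blocks comes from \cite[Section~3]{Bona05}.
Inflating left-to-right minima comes from \cite{Bona26}, and our
Lemma~\ref{lem:avoid} is a version of \cite[Lemma~5.1]{Bona26}. What we
add is that the two operations combine into an injection, whose effect
on the Narayana generating function is just a substitution. The
quadratic equation for that function then does all the counting.

Section~\ref{sec:quadratic} treats the quadratic equation.
Section~\ref{sec:injection} describes the injection and proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:gamma}.
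Section~\ref{sec:layered} records some numerical consequences.

\section{A quadratic equation}\label{sec:quadratic}

A \emph{left-to-right minimum} of a permutation is an entry with no
smaller entry to its left. The other entries are the \emph{remaining
entries}. A permutation avoids $123$ exactly when its remaining entries
decrease. Let $\W$ be the set of nonempty $123$-avoiders, and put
\[
 F(x,y)=\sum_{w\in\W}x^{m(w)}y^{n(w)},
\]
where $w$ has $m(w)$ left-to-right minima and $n(w)$ remaining entries.
This is the Narayana generating function. The next lemma is classical,
and we include a proof.

\begin{lemma}\label{lem:narayana}
If $x,y>0$ and $F(x,y)<\infty$, then $\sqrt x+\sqrt y\le1$.
\end{lemma}

\begin{proof}
We use the standard bijection from $\W$ to nonempty Dyck words; see
\cite{Krattenthaler} for a symmetric version. If $w$ has length $N$ and
its left-to-right minima are $v_1>\dots>v_m$, in positions
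$i_1<\dots<i_m$, set $v_0=i_{m+1}=N+1$ and send $w$ to
\[
 U^{v_0-v_1}D^{i_2-i_1}\cdots U^{v_{m-1}-v_m}D^{i_{m+1}-i_m}.
\]
The Dyck condition reads $i_{t+1}-1\le N+1-v_t$ for all $t$. It holds
because the first $i_{t+1}-1$ entries of $w$ are at least $v_t$.
Conversely, when it holds, putting the unused values into the unused
positions in decreasing order gives the unique member of $\W$ with the
prescribed minima.

Thus $F$ counts nonempty Dyck words, with weight $x$ for each $U$ that is
followed by $D$ and weight $y$ for every other $U$. Such a word factors
uniquely as $UADB$, where $A$ and $B$ are possibly empty Dyck words, so
\[
 F=(x+yF)(1+F).
\]
Dividing by the positive real number $F=F(x,y)$, we find
\[
 1=x+y+\frac xF+yF\ge x+y+2\sqrt{xy}=\left(\sqrt x+\sqrt y\right)^2.
 \qedhere
\]
\end{proof}

\section{Rearranging and inflating}\label{sec:injection}

Let $q$ be as in Theorem~\ref{thm:main}. It has more than one entry, so
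all decreasing permutations avoid it. Fix an integer $k\ge1$, and put
$\lambda=a_k(q)^{1/k}\ge1$.

Take $w\in\W$, and write $m=m(w)$ and $n=n(w)$. Color its left-to-right
minima blue and its remaining entries red. Choose a permutation $\rho$ of
length $n+k$ that is a skew sum of $\lceil n/k\rceil$ members of
$\Av_k(q)$, followed by as many summands of length one as are needed.
Then $\rho$ avoids $q$, and there are
$a_k(q)^{\lceil n/k\rceil}\ge\lambda^n$ choices for it. Choose also
positive integers $\ell_1,\dots,\ell_m$. We modify $w$ in two steps.

\begin{enumerate}
\item Append $k$ red entries that are larger than all entries of $w$.
Then rearrange the $n+k$ red entries among their positions so that they
form the pattern $\rho$. Call the result $p$.
\item Inflate the $t$th blue entry of $p$ to length $\ell_t$, for each
$t$. That is, replace it by a \emph{block} of $\ell_t$ adjacent blue
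entries with consecutive increasing values, keeping all other relative
orders. Call the result $P$.
\end{enumerate}

For example, let $q=213$, $k=3$, $w=35241$, $\rho=132\ominus1\ominus1$,
and $(\ell_1,\ell_2,\ell_3)=(1,2,1)$. With blue entries in bold, the steps
are
\[
 \mathbf3\,5\,\mathbf2\,4\,\mathbf1
 \ \longmapsto\
 \mathbf3\,6\,\mathbf2\,8\,\mathbf1\,7\,5\,4
 \ \longmapsto\
 \mathbf4\,7\,\mathbf2\,\mathbf3\,9\,\mathbf1\,8\,6\,5.
\]

\begin{lemma}\label{lem:gap}
The left-to-right minima of $p$ are its blue entries. Each red entry of
$p$, apart from the last $k$, exceeds the nearest blue entry on its left
by at least $2$.
\end{lemma}

\begin{proof}
No summand of $\rho$ is longer than $k$, so the $j$th red position
receives one of the $j+k-1$ largest red values. If $j\le n$, this position
previously held the $(j+k)$th largest red value. Hence every red entry of
$w$, which already exceeded the nearest blue entry on its left, is
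replaced by a strictly larger one. This proves the second claim, and it
shows that the blue entries are still left-to-right minima. The last $k$
entries are not, since they come after the entry $1$.
\end{proof}

\begin{lemma}\label{lem:avoid}
The permutation $P$ avoids $1\oplus q$.
\end{lemma}

\begin{proof}
Let $a\,b_1b_2\cdots b_r$ be an occurrence of $1\oplus q$. The red entries
form $\rho$, which avoids $q$, so some $b_i$ is blue. By
Lemma~\ref{lem:gap}, all entries to the left of its block are larger than
$b_i$. So this block contains $a$, and therefore it contains $b_1$ as
well. It follows that every value between $a$ and $b_1$ stands to the
left of $b_1$. But $q$ does not begin with $1$, so $a<b_j<b_1$ for some
$j>1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:injective}
The uncolored permutation $P$ determines $w$, $\rho$, and
$\ell_1,\dots,\ell_m$.
\end{lemma}

\begin{proof}
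The last $k$ entries of $P$ are red. By Lemma~\ref{lem:gap}, any other
entry is blue if and only if it is a left-to-right minimum of $P$, or it
immediately follows a blue entry and exceeds that entry by exactly $1$.
So the colors can be read from left to right. The red entries give $\rho$,
and the maximal increasing runs of blue entries are the blocks.
Contracting the blocks gives $p$. The blue entries have the same positions
and values in $w$ as in $p$, and the other entries of $w$ decrease, so $w$
is determined too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $L\ge1$. Let $0<z<1/L$. The length of $P$ is
$k+n+\ell_1+\dots+\ell_m$. Summing $z^{|P|}$ over all choices of $w$,
$\rho$, and $\ell_1,\dots,\ell_m$, we get from Lemmas~\ref{lem:avoid}
and~\ref{lem:injective} that
\[
 z^k\,F\!\left(\frac z{1-z},\,\lambda z\right)
 \le\sum_{M\ge1}a_M(1\oplus q)\,z^M<\infty.
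\]
Lemma~\ref{lem:narayana} now gives $\sqrt{z/(1-z)}+\sqrt{\lambda z}\le1$.
Since $\lambda\to L(q)$ as $k\to\infty$, we have
\[
 \sqrt{\frac z{1-z}}+\sqrt{L(q)\,z}\le1\qquad(0<z<1/L).
\]
This inequality forces $z\le1/2$, so $L\ge2$. Letting $z$ increase to
$1/L$ proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gamma}]
By \eqref{eq:main} and the weighted inequality of arithmetic and geometric
means, which is strict here because $L\ne L-1$,
\[
 1\ge\frac s{\sqrt L}+\frac1{\sqrt{L-1}}
 >(s+1)\bigl(L^s(L-1)\bigr)^{-1/(2s+2)}.
\]
So $x^s(x-1)$ is greater than $(s+1)^{2(s+1)}$ at $x=L$, while it is
smaller than $(s+1)^{2(s+1)}$ at $x=(s+1)^2$. As this function is
continuous and strictly increasing for $x>1$, the root $\gamma_s$ is
unique and lies strictly between these two points.

For $d\ge2$, the pattern $\delta_d\oplus1$ does not begin with $1$, and it
is skew indecomposable because it ends with its maximum. By
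\eqref{eq:known}, we may take $q=\delta_d\oplus1$ and $s=d$.
\end{proof}

\begin{remark}
The hypothesis on the first entry of $q$ is needed only for the second
step of the construction. Omitting that step replaces $z/(1-z)$ by $z$
and gives a proof of \eqref{eq:old}.
\end{remark}

\section{Layered patterns}\label{sec:layered}

For $d\ge2$, Theorem~\ref{thm:main} and \eqref{eq:known} show that
$L(1\oplus\delta_d\oplus1)$ is at least the root of
\[
 \frac d{\sqrt x}+\frac1{\sqrt{x-1}}=1.
\]
The left side decreases in $x$. It exceeds $1$ at $(d,x)=(2,9.35)$ and at
$(d,x)=(3,16.258)$, so
\[
 L(1324)>9.35,\qquad L(14325)>16.258.
\]
The corresponding constants in \cite{Bona26} are $\gamma_2=9.3459\ldots$
and $\gamma_3=16.2559\ldots$. For $1324$, methods designed for that
pattern do much better; for instance, \cite{BBEP} gives
$L(1324)\ge10.271$.

The results on other layered patterns in \cite[Section~6]{Bona26}, such as
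$L(132546)>L(124356)>25$, are deduced there from the inequalities of
Corollary~\ref{cor:gamma} together with \cite{BWX,Bona05}. They therefore
no longer depend on the staircase construction either.

\end{document}
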